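\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\pgrade}{\operatorname{p-grade}}
\newcommand{\pdepth}{\operatorname{p-depth}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\cH}{\mathcal H}
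\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Retracts of Coherent Regular Rings]{Cohen-Macaulay Retracts of
Coherent Regular Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a coherent regular ring is finite over a subring which
is a module retract, then the subring is locally Cohen-Macaulay in the
sense of Hamilton and Marley. This establishes Glaz's conjecture on rings
of invariants, with no restriction on the dimension, the characteristic,
or the group. For rings which have prime characteristic or are stably
coherent we weaken finiteness to integrality. Examples show that it
cannot be omitted altogether.
\end{abstract}

\maketitle

\section{Introduction}

Invariant theory is one of the main sources of Cohen-Macaulay rings. By a
theorem of Hochster and Eagon \cite{HE}, if a Noetherian regular ring $S$
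is finite over a subring $R$ which is an $R$-module direct summand of
$S$, then $R$ is Cohen-Macaulay. Glaz \cite[Section 4]{G3} conjectured
that, for a suitable meaning of Cohen-Macaulay, the Noetherian hypothesis
can be relaxed: {\it if $G$ is a group of automorphisms of a coherent
regular ring $S$ such that $S^G$ is a module retract of $S$ and $S$ is a
finite $S^G$-module, then $S^G$ is Cohen-Macaulay.} Hamilton and Marley
\cite{HM} later defined the Cohen-Macaulay property for arbitrary rings,
and their main theorem is that coherent regular rings are locally
Cohen-Macaulay \cite[Theorem 4.8]{HM}. We extend that theorem as follows:
{\it if $S$ is a coherent regular ring which is finite over a module
retract $R$, then $R$ is locally Cohen-Macaulay.} In particular, Glaz's
conjecture is true for the definition of \cite{HM}.

We recall this definition. A sequence $\bx=x_1,\dots,x_\ell$ in a ring
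$R$ is {\it weakly proregular} if for every $t$ there is an $s\ge t$ such
that the natural maps of Koszul homology $H_i(\bx^s;R)\to H_i(\bx^t;R)$
vanish for $i\ge1$. It is a {\it parameter sequence} if, in addition,
$(\bx)R\ne R$ and the \v Cech cohomology module $H^\ell_{\bx}(R)$ is
nonzero at every prime containing $\bx$. It is a {\it strong parameter
sequence} if all of its initial segments are parameter sequences. The
ring is {\it Cohen-Macaulay} when its strong parameter sequences are
regular sequences, and {\it locally Cohen-Macaulay} when this holds for
its localizations at all primes. The second condition implies the first
\cite[Proposition 4.7]{HM}, and Ando \cite{An} has shown that the first
does not pass to localizations.

The closest earlier results are the following. Under the hypotheses of
our theorem, Hamilton and Marley proved that strong parameter sequences
of length at most two are regular. They deduced the conjecture when
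$\dim S\le2$ and $G$ is finite of order invertible in $S$
\cite[Theorem 4.14 and Corollary 4.15]{HM}. Asgharzadeh and Tousi
\cite[Theorem 1.2]{AT} treated finite groups of invertible order in any
dimension, but for a modified notion of Cohen-Macaulay, in which only
sequences satisfying a stronger proregularity condition are tested. The
difficulty with the original notion is that a weakly proregular sequence
on $R$ has no evident reason to remain weakly proregular on $S$. We avoid
this problem by constructing, for quasi-local $R$ of finite polynomial
depth, a substitute for the canonical module. Its injective dimension is
at most the polynomial depth of $R$, and its tensor product with every
nonzero module is nonzero.

The main theorem and the conjecture are proved in section four
(Theorem \ref{main} and Corollary \ref{glaz}). There we also show that
if $S$ has prime characteristic or is stably coherent, then it is enough
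for the extension to be pure and integral (Theorem \ref{integral}). Two
examples mark the limits of these results. The first shows that, in every
characteristic, the invariants of a torus acting on a coherent regular
ring can fail to be Cohen-Macaulay. The second shows that every countable
Krull domain containing $\mathbb Q$ is a module retract of a coherent
domain of weak dimension at most two. It follows that a coherent regular
ring may contain sequences which are not weakly proregular.

Section two collects facts on polynomial grade and shows that the
polynomial depth of a coherent regular domain is constant on the fibers
of a finite map onto a normal domain. Section three contains the
construction just described and the resulting vanishing theorem for
\v Cech cohomology (Theorem \ref{vanishing}).

Apart from endomorphism rings, all rings are commutative with identity.
As in \cite{HM}, a quasi-local ring is a ring with exactly one maximal
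ideal, and $\ell(\bx)$ is the length of a sequence $\bx$. We write
$\bx^t$ for $x_1^t,\dots,x_\ell^t$, $K(\bx)$ for the Koszul complex, and
$H^i(\bx;M)$ for Koszul cohomology. A subring $R$ of $S$ is a {\it module
retract} if there is an $R$-linear map $\rho:S\to R$ with $\rho(1)=1$.
A ring is {\it regular} if its finitely generated ideals have finite
projective dimension, and {\it stably coherent} if all polynomial rings
over it in finitely many variables are coherent.

\section{Polynomial grade and finite extensions}

We denote the polynomial grade of an ideal $J$ on a module $M$ by
$\pgrade(J,M)$. When $J$ is the maximal ideal of a quasi-local ring we
write $\pdepth M$. Polynomial grade depends only on $\sqrt J$, and it is
the supremum of the polynomial grades of the finitely generated ideals
inside $J$ \cite[Proposition 2.6]{HM}. For finitely generated ideals we
need the following known facts.

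\begin{prop}\label{grade}
Let $A$ be a ring, $\by=y_1,\dots,y_n$ a sequence in $A$, $J=(\by)A$, and
$M$ an $A$-module.
\begin{enumerate}[(a)]
\item $\pgrade(J,M)=\inf\{i\mid H^i(\by;M)\ne0\}
=\inf\{i\mid H^i_{\by}(M)\ne0\}$.
\item $\pgrade(J,M)=\inf\{\pdepth_{A_\fp}M_\fp\mid \fp\in V(J)\}$. Hence
the polynomial grade of a product of two finitely generated ideals is the
smaller of their polynomial grades.
\item If $a\in J$ is a non-zero-divisor on $M$, then
$$\pgrade(J,M/aM)\ge\pgrade(J,M)-1.$$
\item If $\pgrade(J,M)>0$, then $y_1+y_2t+\dots+y_nt^{n-1}$ is a
non-zero-divisor on $A[t]\otimes_AM$.
\item If $\by$ is weakly proregular, then it is so on every flat
$A$-algebra, and
$H^i_{\by}(M)\cong\varinjlim_s\Ext^i_A(A/J^s,M)$ for all $i$.
\end{enumerate}
\end{prop}

{\it Proof:} Parts (a) and (d) are \cite[Proposition 2.7 and Lemma
2.5]{HM}, and (c) follows from (a) and the long exact sequence of Koszul
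cohomology. For (b), see \cite[Theorem 7.1.11]{G1} or
\cite[Propositions 2.2(vii) and 2.3(i)]{AT}. In (e) the first assertion
is clear and the second is due to Schenzel \cite[Theorem 3.2]{Sch}. \qed

\medskip

We use the basic theory of coherent rings \cite[Chapter 2]{G1} freely.
A ring $A$ is coherent if and only if every matrix over $A$ has finitely
generated kernel. In this case the finitely presented modules are closed
under kernels, cokernels, extensions and $\Ext$, and they have finitely
generated annihilators. If $T$ is an $A$-algebra which is finitely
presented as a module, then $T$ is coherent, and a $T$-module is finitely
presented over $T$ if and only if it is so over $A$. A finitely generated
torsion-free module over a coherent domain embeds in a finite free
module, so it is finitely presented.

\begin{prop}\label{regular}
Let $S$ be a coherent regular ring, $\fq$ a prime of $S$, and $M$ a
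finitely presented $S$-module.
\begin{enumerate}[(a)]
\item Every localization of $S$ is coherent regular, and $M$ has a finite
resolution by finitely generated projective modules.
\item $S_\fq$ is an integrally closed domain.
\item $\pd_{S_\fq}M_\fq\le\pdepth S_\fq$.
\end{enumerate}
\end{prop}

{\it Proof:} For (a) and (b), see \cite{Be} and \cite[Section 6.2]{G1}.
Part (c) follows from (a) and the Auslander-Buchsbaum formula
\cite[Chapter 6, Theorem 2]{No}. \qed

\medskip

The next observation is essentially due to Glaz (cf.\ \cite{G2}).

\begin{lem}\label{retract}
Let $S$ be a coherent regular domain which is finite over a module
retract $R$. Then $R$ is coherent and integrally closed, and $S$ is a
finitely presented $R$-module.
\end{lem}

{\it Proof:} The kernel of a matrix over $R$ is a direct summand of its
kernel over $S$. The latter is finitely generated over $S$, hence over
$R$. So $R$ is coherent, and the torsion-free $R$-module $S$ is finitely
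presented. Suppose $a,b\in R$, $b\ne0$, and $a/b$ is integral over $R$.
Then $a/b\in S$ by Proposition \ref{regular}(b), and $a=b\rho(a/b)\in bR$
for any retraction $\rho$. \qed

\medskip

We now compare the depths of $S$ at two primes lying over the same prime
of $R$. For Noetherian regular rings one would compare heights, but here
depth and height can differ. We adapt instead the usual method of
comparing two dualizing complexes \cite[Chapter V, Section 3]{Ha}.

\begin{lem}\label{two}
Let $T$ be a domain which is finite over each of two coherent regular
subrings $S_1$ and $S_2$. Let $Q$ be a prime of $T$ and
$\fq_i=Q\cap S_i$. Then $\pdepth(S_1)_{\fq_1}=\pdepth(S_2)_{\fq_2}$.
\end{lem}

{\it Proof:} Since $T$ is a finitely presented module over $S_1$ and over
$S_2$, finite presentation of a $T$-module has the same meaning over all
three rings. Consider the functors $D_i=\RHom_{S_i}(-,S_i)$ from the
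derived category of $T$ to itself. If $Y$ has bounded, finitely presented
cohomology, there is a spectral sequence of $T$-modules
\begin{equation}\label{ss1}
\Ext^a_{S_i}(H^b(Y),S_i)\Longrightarrow H^{a-b}(D_iY).
\end{equation}
By Proposition \ref{regular}(a), $D_iY$ again has bounded, finitely
presented cohomology, and its formation commutes with localization at
multiplicative subsets of $S_i$.

Put $X=D_2D_1T$, and let $L,L_1,L_2$ be the fraction fields of
$T,S_1,S_2$. As $L=L_i\otimes_{S_i}T$, the complex $L\otimes_TX$ is
quasi-isomorphic to the nonzero module
$\Hom_{L_2}(\Hom_{L_1}(L,L_1),L_2)$ in degree zero. Hence the largest
integer $s$ with $H^s(X)_Q\ne0$ satisfies $s\ge0$.

Suppose the lemma is false. By symmetry we may assume that
$e=\pdepth(S_2)_{\fq_2}$ is finite and that some finite sequence $\by$ in
$\fq_1$ has $\pgrade((\by),(S_1)_{\fq_1})>e$. Let $K$ be the Koszul
complex of $\by$ over $S_1$ and set
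$$Y=\Hom_{S_1}(K,D_1T)\simeq\RHom_{S_1}(T,\Hom_{S_1}(K,S_1)).$$
By Proposition \ref{grade}(a), $H^b(Y)_{\fq_1}=0$ for $b\le e$. So for
$b\le e$ the finitely generated module $H^b(Y)$ is killed by an element
of $T\setminus Q$, and therefore $\Ext^a_{S_2}(H^b(Y),S_2)_Q=0$ for all
$a$. By Proposition \ref{regular}(c) this module is also zero whenever
$a>e$. Now (\ref{ss1}) gives $H^j(D_2Y)_Q=0$ for all $j\ge0$.

On the other hand $D_2Y\simeq K\otimes_{S_1}X$, so
$$H^s(D_2Y)_Q\cong H^s(X)_Q/(\by)H^s(X)_Q.$$
This is nonzero by Nakayama's lemma, a contradiction. \qed

\begin{prop}\label{fibers}
Let $S$ be a coherent regular domain which is finite over an integrally
closed subring $R$. If $\fq_1,\fq_2$ are primes of $S$ with the same
contraction to $R$, then $\pdepth S_{\fq_1}=\pdepth S_{\fq_2}$.
\end{prop}

{\it Proof:} Let $L$ be a finite normal extension of the fraction field
of $R$ which contains $S$. Choose primes $Q_1,Q_2$ of the integral
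closure of $R$ in $L$ lying over $\fq_1,\fq_2$. Since $R$ is integrally
closed, some automorphism $\sigma$ of $L$ over $R$ carries $Q_2$ to $Q_1$
\cite[Theorem 9.3]{Mat}. The ring $T$ generated by $S$ and $\sigma(S)$ is
finite over $R$. Its prime $Q_1\cap T$ contracts to $\fq_1$ in $S$ and to
$\sigma(\fq_2)$ in $\sigma(S)$, so Lemma \ref{two} applies. \qed

\begin{cor}\label{ext}
Let $S$ be a coherent regular domain which is finite over a module
retract $R$, and let $M$ be a finitely presented $S$-module. For each $j$
the ideal $\fa=\ann_R\Ext^j_S(M,S)$ is finitely generated and
$\pgrade(\fa,S)\ge j$.
\end{cor}

{\it Proof:} By Lemma \ref{retract}, $N=\Ext^j_S(M,S)$ is finitely
presented over the coherent ring $R$, so $\fa$ is finitely generated. Let
$\fq$ be a prime of $S$ containing $\fa$, and let $\fp=\fq\cap R$. Then
$N_\fp\ne0$. The maximal ideals of $S_\fp$ lie over $\fp$, so
$N_{\fq'}\ne0$ for some prime $\fq'$ over $\fp$. Propositions
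\ref{regular}(c) and \ref{fibers} give
$j\le\pdepth S_{\fq'}=\pdepth S_\fq$. Now apply Proposition
\ref{grade}(b) to $\fa S$. \qed

\section{Vanishing of \v Cech cohomology}

Our substitute for the canonical module will be dual to the following
module, which takes the place of the top local cohomology module of a
Noetherian local ring.

\begin{prop}\label{H}
Let $S$ be a coherent regular domain which is finite over a quasi-local
module retract $(R,\fm)$, and assume $\pdepth R<\infty$. There is an
$R$-module $H$ with the following properties, where $H_S=H\otimes_RS$:
\begin{enumerate}[(a)]
\item The flat dimension of $H$ over $R$ is at most $\pdepth R$.
\item $\Ext^i_S(M,H_S)=0$ for all $i>0$ and all finitely presented
$S$-modules $M$.
\item $(0:_{H_S}I)\ne0$ for every finitely generated ideal
$I\subseteq\fm$.
\end{enumerate}
\end{prop}

{\it Proof:} The ring $S$ has finitely many maximal ideals $\fq$. They
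all lie over $\fm$ and satisfy $\fq S_\fq=\sqrt{\fm S_\fq}$. By Lemma
\ref{retract} and Proposition \ref{fibers}, the numbers
$\pdepth S_\fq=\pgrade(\fm,S_\fq)$ have a common value $d$. Koszul
cohomology commutes with localization, so
$\pgrade(I,S)=\min_\fq\pgrade(I,S_\fq)$ for finitely generated
$I\subseteq\fm$. Taking the supremum over $I$ gives $\pgrade(\fm,S)=d$.
As $R$ is a direct summand of $S$, we get $d\le\pdepth R<\infty$.

Let $R'=R[t_1,t_2,\dots]$ and $S'=R'\otimes_RS$. (We will not need these
rings to be coherent.) Let $\cZ$ be the set of finitely generated ideals
$J$ of $R'$ with $\pgrade(J,S')\ge d$. It contains $R'$ and is closed
under products, so it is directed by reverse inclusion. For an
$R'$-module $N$, let $\check H^i_J(N)$ be the \v Cech cohomology of $N$
on a finite generating set of $J$. This is the cohomology of the sheaf
$\widetilde N$ on $\Spec R'$ with supports in $V(J)$
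\cite[Theorem 2.3]{Gr}. Hence inclusions $J'\subseteq J$ induce
compatible maps $\check H^i_J\to\check H^i_{J'}$ which commute with
connecting homomorphisms. For an $R$-module $N$ define
$$\cH^i(N)=\varinjlim_{J\in\cZ}\check H^i_J(R'\otimes_RN).$$
The functors $\cH^i$ are $R$-linear, commute with direct sums, and take
short exact sequences to long exact sequences.

\medskip

{\it Claim:} Let $0\le j\le d$ and let $\fa$ be a finitely generated
ideal of $R$ with $\pgrade(\fa,S)\ge j$. If $\fa N=0$, then $\cH^i(N)=0$
for $i>d-j$.

\medskip

Given $J\in\cZ$, we construct $a_1,\dots,a_d\in J$ such that
$a_1,\dots,a_j\in\fa J$ and each $a_k$ is a non-zero-divisor on
$S'/(a_1,\dots,a_{k-1})S'$. Suppose $a_1,\dots,a_{k-1}$ have been chosen.
Let $B=\fa J$ if $k\le j$, and $B=J$ otherwise. Then $B$ contains
$a_1,\dots,a_{k-1}$, and $\pgrade(B,S')\ge k$ by Proposition
\ref{grade}(b). So $B$ has positive polynomial grade on
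$S'/(a_1,\dots,a_{k-1})S'$ by Proposition \ref{grade}(c). Choose
generators $b_0,\dots,b_r$ of $B$, and a variable $t$ of $R'$ occurring
neither in these nor in $a_1,\dots,a_{k-1}$. By Proposition
\ref{grade}(d) we may take $a_k=\sum_\nu b_\nu t^\nu$.

The ideals $J'=(a_1,\dots,a_d)R'$ obtained in this way belong to $\cZ$
and are cofinal in it. Since $a_1,\dots,a_j$ kill $R'\otimes_RN$, the
\v Cech complex of this module on $a_1,\dots,a_d$ is zero in degrees
above $d-j$. This proves the claim.

Taking $\fa=0$ and $j=0$, we see that $\cH^i=0$ for $i>d$. Thus $\cH^d$
is right exact, and $\cH^d(N)\cong H\otimes_RN$ where $H=\cH^d(R)$. For
$i<d$ we have $\cH^i(S)=0$ by the definition of $\cZ$, and hence
$\cH^i(R)=0$ as well. So for $i\ne d$ the functor $\cH^i$ vanishes on
free $R$-modules and on free $S$-modules. It follows that, for all
$a\ge0$,
\begin{align*}
\cH^{d-a}(N)&\cong\Tor^R_a(H,N) &&\text{for $R$-modules $N$,}\\
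\cH^{d-a}(N)&\cong\Tor^S_a(H_S,N) &&\text{for $S$-modules $N$.}
\end{align*}
The first isomorphism shows that $H$ has flat dimension at most $d$,
which proves (a). By the second, for each bounded complex $P$ of
projective $S$-modules the K\"unneth spectral sequence takes the form
\begin{equation}\label{ss2}
\cH^{d-a}(H^b(P))\Longrightarrow H^{b-a}(H_S\otimes_SP).
\end{equation}

For (b), let $P$ be the $S$-dual of a finite resolution of $M$ by
finitely generated projective modules. Then $H^b(P)=\Ext^b_S(M,S)$ and
$H^i(H_S\otimes_SP)=\Ext^i_S(M,H_S)$. If $b>d$, then $H^b(P)=0$ by
Proposition \ref{regular}(c). If $0\le b\le d$, then Corollary \ref{ext}
and the claim give $\cH^{d-a}(H^b(P))=0$ for $a<b$. Hence (\ref{ss2}) has
no nonzero terms of positive total degree.

For (c), we may enlarge $I=(\by)R$ and assume $\pgrade(I,S)=d$. Let $P$
be the Koszul cochain complex of $\by$ on $S$. Each $H^b(P)$ is killed by
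$I$, so $\cH^i(H^b(P))=0$ for $i>0$ by the claim. Also
$\cH^0(H^b(P))=R'\otimes_RH^b(P)$, because $IR'\in\cZ$. Thus (\ref{ss2})
degenerates and gives
$$(0:_{H_S}I)=H^0(H_S\otimes_SP)\cong R'\otimes_RH^d(\by;S),$$
which is nonzero by Proposition \ref{grade}(a). \qed

\medskip

Gruson's theorem \cite[Theorem 4.1]{V} states that if $U$ is a finitely
generated faithful module over a ring, then every module has a finite
filtration whose factors are quotients of direct sums of copies of $U$.
Applying this to the ring itself, one sees that $N\otimes U\ne0$ whenever
$N\ne0$. We need the same conclusion for certain modules which are not
finitely generated.

\begin{lem}\label{nullity}
Let $(R,\fm)$ be a coherent integrally closed quasi-local domain and $W$
a finitely generated torsion-free $R$-module. Let $\Omega$ be a direct
summand of a direct limit $F=\varinjlim_\lambda W^{r_\lambda}$ of finite
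direct sums of copies of $W$. Suppose that
$$\Hom_R(W,\Omega)\ne\fm\Hom_R(W,\Omega).$$
Then $N\otimes_R\Omega\ne0$ for every nonzero $R$-module $N$.
\end{lem}

{\it Proof:} We use coherence only to see that $W$ is a finitely
presented submodule of a finite free module and that $\Lambda=\End_R(W)$
is a finite $R$-module. These properties are preserved by flat base
change, which commutes with $\Hom_R(W,-)$. The Henselization $R^h$ is
faithfully flat over $R$ with maximal ideal $\fm R^h$, and it is a domain
because $R$ is integrally closed \cite[Tag 06DI]{St}. So we may assume
that $R$ is a Henselian domain.

Write $W=W_1\oplus\dots\oplus W_n$ with each $W_i$ nonzero and
indecomposable. For $\phi\in\End_R(W_i)$, the finite commutative algebra
$R[\phi]$ has no nontrivial idempotents, so it is quasi-local. Hence
$\phi$ or $1-\phi$ is invertible; that is, each $\End_R(W_i)$ is a
(possibly noncommutative) local ring. Consequently the Jacobson radical
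$\fr$ of $\Lambda$ contains every endomorphism none of whose components
$W_i\to W_j$ is an isomorphism. As $\Lambda/\fm\Lambda$ is a finite
dimensional algebra, $\fr^c\subseteq\fm\Lambda$ for some $c$.

Suppose $N\ne0$ and $N\otimes_R\Omega=0$. Each $W_i$ is faithful, so by
Gruson's theorem we can choose $0\ne\xi_i\in N\otimes_RW_i$. Let
$f:W\to\Omega$ be any homomorphism. Since $W_i$ is finitely presented,
the map $f|_{W_i}:W_i\to\Omega\subseteq F$ factors through a map
$$g=(g_1,\dots,g_{r_\lambda}):W_i\to W^{r_\lambda}.$$
The image of $\xi_i$ in $N\otimes_RF$ is zero. After increasing
$\lambda$, we may therefore assume that $(1\otimes g_k)(\xi_i)=0$ for all
$k$. Then no component $W_i\to W_j$ of any $g_k$ is an isomorphism. Hence
$g_k\pi_i\in\fr$, where $\pi_i:W\to W_i$ is the projection. If
$h_k:W\to\Omega$ are the components of $W^{r_\lambda}\to F\to\Omega$,
then
$$f|_{W_i}\circ\pi_i=\sum_kh_k\circ(g_k\pi_i).$$
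Summing over $i$, we find that the right $\Lambda$-module
$P=\Hom_R(W,\Omega)$ satisfies $P=P\fr$. Thus $P=P\fr^c\subseteq\fm P$,
contrary to the hypothesis. \qed

\begin{thm}\label{vanishing}
Let $S$ be a coherent regular ring which is finite over a quasi-local
module retract $(R,\fm)$, and assume $\pdepth R<\infty$.
\begin{enumerate}[(a)]
\item There is an $R$-module $\Omega$ of injective dimension at most
$\pdepth R$ such that $N\otimes_R\Omega\ne0$ for every nonzero $R$-module
$N$.
\item If $\bx$ is weakly proregular on $R$, then $H^i_{\bx}(M)=0$ for all
$i>\pdepth R$ and all $R$-modules $M$.
\end{enumerate}
\end{thm}

{\it Proof:} The ring $S$ has finitely many maximal ideals, and its
localizations at them are domains. So $S$ is reduced and has finitely
many minimal primes, which are pairwise comaximal. Thus
$S=Se_1\times\dots\times Se_n$, where the $e_j$ are idempotents and each
$Se_j$ is a coherent regular domain. Let $\rho:S\to R$ be a retraction.
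As in \cite[Lemma 4.12]{HM}, the equation $\sum_j\rho(e_j)=1$ shows that
some $\rho(e_j)$ is a unit, and then $\rho(e_j)^{-1}\rho$ splits the map
$R\to Se_j$. We may therefore assume that $S$ is a domain.

Let $H$ be as in Proposition \ref{H}, and choose an embedding
$\iota:H_S\to E$ into an injective $R$-module. Set
$$\Omega=\Hom_R(H,E),\qquad F=\Hom_R(H_S,E)\cong\Hom_R(S,\Omega).$$
Since $\Ext^i_R(-,\Omega)\cong\Hom_R(\Tor^R_i(-,H),E)$, the injective
dimension of $\Omega$ is at most $\pdepth R$. If $M$ is a finitely
presented $S$-module, then a resolution of $M$ by finitely generated
projective modules gives
$$\Tor^S_i(M,F)\cong\Hom_R(\Ext^i_S(M,H_S),E)=0\qquad\text{for }i>0.$$
So $F$ is flat over $S$, and by Lazard's theorem it is a direct limit of
finite free $S$-modules. As $R$ is a direct summand of $S$, the
$R$-module $\Omega$ is a direct summand of $F$.

If $\iota\in\fm F$, then $\iota\in IF$ for a finitely generated ideal
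$I\subseteq\fm$, and so $\iota$ vanishes on $(0:_{H_S}I)$. This
contradicts Proposition \ref{H}(c). Hence $F\ne\fm F$. By Lemma
\ref{retract} we may apply Lemma \ref{nullity} with $W=S$, and (a)
follows.

For (b), we may assume that the functors $H^i_{\bx}$ are not all zero.
Let $c$ be the largest index for which $H^c_{\bx}$ is nonzero. This
functor is right exact and commutes with direct sums, so it is isomorphic
to $H^c_{\bx}(R)\otimes_R-$. In particular $H^c_{\bx}(R)\ne0$. By (a) and
Proposition \ref{grade}(e),
$$0\ne H^c_{\bx}(R)\otimes_R\Omega\cong H^c_{\bx}(\Omega)
\cong\varinjlim_s\Ext^c_R(R/((\bx)R)^s,\Omega).$$
Therefore $c\le\pdepth R$. \qed

\medskip

For extensions which are not finite we will apply Theorem \ref{vanishing}
to the regular ring itself, so we need to know when its sequences are
weakly proregular. In prime characteristic the proof below uses the
exactness of Frobenius on finite free resolutions, an idea of Peskine and
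Szpiro \cite{PS}. In the stably coherent case it combines the exact
Koszul complex on a blow-up, as used by Lipman and Teissier \cite{LT},
with a trace argument known for Noetherian regular schemes (see
\cite[Lemma 2.4]{DLMV}).

\begin{prop}\label{wpr}
Let $S$ be a quasi-local coherent regular ring which has prime
characteristic or is stably coherent. Then every finite sequence $\bx$ in
$S$ is weakly proregular.
\end{prop}

{\it Proof:} Suppose first that $S$ has characteristic $p$. A finite
complex of finite free modules is acyclic if and only if, for each
$i\ge1$, the ideal of minors of the $i$th differential, of size equal to
its expected rank, has polynomial grade at least $i$
\cite[Theorem 9.1.6]{BH}. Base change along the Frobenius map does not
change the radicals of these ideals, so it preserves finite free
resolutions. By Proposition \ref{regular}(a), the Frobenius map of $S$ is
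therefore flat.

Choose finitely many generators for the cycles of $K(\bx)$. Let $A$ be
the Noetherian subring generated by their coordinates and by $\bx$. For
$q=p^e$, flatness shows that the cycles of $K(\bx^q)$ are generated by
the coordinatewise $q$th powers of the chosen cycles. Hence
$H_i(\bx^q;S)$ is generated by the image of $H_i(\bx^q;A)$. Sequences in
a Noetherian ring are weakly proregular \cite{Sch}. So for each $t$ the
maps $H_i(\bx^q;A)\to H_i(\bx^t;A)$, $i\ge1$, vanish for large $q$, and
the same then holds over $S$.

Now suppose that $S$ is stably coherent. Recall that $S$ is a domain. We
may assume $(\bx)S\ne0$. Let $n=\ell(\bx)$, let $i,t\ge1$, and let $z$ be
an $i$-cycle of $K(\bx^{nt})$. We show that its image $z'$ in
$K=K(\bx^t)$ is a boundary. Let $A$ be the subring generated by $\bx$ and
the coordinates of $z$, and let $Y_0$ be the blow-up of $\Spec A$ along
$(\bx)A$. The ideal $\mathcal L=(\bx^t)\cO_{Y_0}$ is invertible. Let
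$\mathcal K$ be the Koszul complex of $\bx^t$ on $\cO_{Y_0}$. The sheaves
$\mathcal L^{n-j}\mathcal K_j$ form a subcomplex of $\mathcal K$. It is
exact, being locally isomorphic to a Koszul complex on generators of the
unit ideal. The coordinates of $z'$ are sections of
$\mathcal L^{(n-1)i}\subseteq\mathcal L^{n-i}$. Hence the map
$\cO_{Y_0}[i]\to\mathcal K$ defined by $z'$ factors through a bounded
exact complex of vector bundles. This remains true on
$Y=Y_0\times_{\Spec A}\Spec S$. Thus the class of $z'$ maps to zero in
$H_i(K\otimes_SP)$, where $P=\mathrm R\Gamma(Y,\cO_Y)$.

It remains to see that the unit map $S\to P$ splits in the derived
category. The scheme $Y\subseteq\mathbb P^{n-1}_S$ is defined by a
finitely generated homogeneous ideal of a coherent polynomial ring. So
$\cO_Y$ has a left resolution by finite sums of sheaves $\cO(j)$. The
cohomology modules of $\cO(j)$ are finite free and vanish above degree
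$n-1$. By the hypercohomology spectral sequence, the cohomology modules
of $P$ are finitely presented. Only finitely many are nonzero, so $P$ is
a perfect complex by Proposition \ref{regular}(a). Its Euler
characteristic is $1$, because $Y\to\Spec S$ is an isomorphism over the
generic point. The multiplication on $P$ and the trace give maps
$$S\to P\to\RHom_S(P,P)\to S.$$
Their composite is the trace of the identity of $P$, which is $1$. \qed

\section{The Cohen-Macaulay property for retracts}

We can now prove the main result. It contains both
\cite[Theorem 4.8]{HM}, where $R=S$, and \cite[Theorem 4.14]{HM}, where
the sequences have length at most two.

\begin{thm}\label{main}
Let $S$ be a coherent regular ring which is finite over a module retract
$R$. Then $\pgrade((\bx)R,R)=\ell(\bx)$ for every parameter sequence
$\bx$ on $R$, and $R$ is locally Cohen-Macaulay.
\end{thm}

{\it Proof:} Let $\bx$ be a parameter sequence of length $\ell$, and let
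$\fp$ be a prime containing it. The extension $R_\fp\subseteq S_\fp$
satisfies the hypotheses of the theorem, $\bx$ is weakly proregular on
$R_\fp$, and $H^\ell_{\bx}(R_\fp)\ne0$. By Theorem \ref{vanishing}(b),
$\pdepth R_\fp\ge\ell$. Proposition \ref{grade}(b) now gives
$\pgrade((\bx)R,R)\ge\ell$. Equality holds because
$H^\ell(\bx;R)=R/(\bx)R\ne0$.

By \cite[Proposition 4.2]{HM}, a ring is Cohen-Macaulay if this equality
holds for all of its strong parameter sequences. So $R$ is
Cohen-Macaulay. The same argument applies to each $R_\fp$. \qed

\medskip

Taking $R=S^G$ gives Glaz's conjecture. The order of the group need not
be invertible.

\begin{cor}\label{glaz}
Let $G$ be a group of automorphisms of a coherent regular ring $S$. If
$S^G$ is a module retract of $S$ and $S$ is a finite $S^G$-module, then
$S^G$ is locally Cohen-Macaulay, and in particular Cohen-Macaulay.
\end{cor}

We turn to extensions which need not be finite. A map of $R$-modules is
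{\it pure} if it is injective after tensoring with any $R$-module. The
next lemma plays the role which \cite[Lemma 4.12]{HM} plays for finite
extensions. For Noetherian $R$ it is well known (cf.\ \cite{HH}).

\begin{lem}\label{pure}
Let $R$ be quasi-local and $R\to S$ a pure ring homomorphism. Then
$R\to S_\fq$ is pure for some maximal ideal $\fq$ of $S$.
\end{lem}

{\it Proof:} A pure map with finitely presented cokernel splits, and a
direct limit of split injections is pure. Hence a map $R\to M$ is pure if
and only if, in every factorization $R\to P\to M$ with $P$ finitely
presented, the first map splits.

Suppose that no $R\to S_\fq$ is pure. For each maximal ideal $\fq$ choose
a factorization $R\to P\to S_\fq$ with $P$ finitely presented and
$R\to P$ not split. It lifts to a factorization of $R\to S_f$ for some
$f\notin\fq$. We thus obtain $f_1,\dots,f_r$ generating the unit ideal of
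$S$, and factorizations $R\xrightarrow{u_j}P_j\to S_{f_j}$ with $P_j$
finitely presented and $u_j$ not split. Since $\prod_jS_{f_j}$ is
faithfully flat over $S$, the map $R\to\prod_jS_{f_j}$ is pure. So
$R\to\bigoplus_jP_j$ splits, and there are maps $\rho_j:P_j\to R$ with
$\sum_j\rho_ju_j(1)=1$. One of the summands is a unit, and the
corresponding $u_j$ splits, a contradiction. \qed

\begin{thm}\label{integral}
Let $S$ be a coherent regular ring which has prime characteristic or is
stably coherent. Let $R\subseteq S$ be a pure extension whose fibers are
zero-dimensional; for instance, a pure integral extension. Then $R$ is
locally Cohen-Macaulay.
\end{thm}

{\it Proof:} The hypotheses are preserved by localizing at primes of $R$.
As in the proof of Theorem \ref{main}, it is enough to show the
following: if $(R,\fm)$ is quasi-local and $H^\ell_{\bx}(R)\ne0$, then
$\ell\le\pdepth R$.

Choose $\fq$ as in Lemma \ref{pure}. By purity $\fm S_\fq\ne S_\fq$, so
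$\fq$ lies over $\fm$. The hypothesis on the fibers then gives
$\fq S_\fq=\sqrt{\fm S_\fq}$. For every complex $C$ of $R$-modules, the
map $H^i(C)\to H^i(C\otimes_RS_\fq)$ is injective, as one sees by
applying purity to the cokernel of $C^{i-1}\to C^i$. For Koszul complexes
this gives
$$\pdepth S_\fq=\pgrade(\fm,S_\fq)\le\pdepth R,$$
and for the \v Cech complex it gives $H^\ell_{\bx}(S_\fq)\ne0$. By
Proposition \ref{wpr}, $\bx$ is weakly proregular on $S_\fq$. Theorem
\ref{vanishing}(b), applied to $S_\fq$ as a retract of itself, yields
$\ell\le\pdepth S_\fq$. \qed

\begin{cor}\label{finitegroup}
Let $S$ be a coherent regular ring which has prime characteristic or is
stably coherent, and let $G$ be a finite group of automorphisms of $S$
whose order is invertible in $S$. Then $S^G$ is locally Cohen-Macaulay,
whether or not $S$ is finite over $S^G$.
\end{cor}

{\it Proof:} The extension $S^G\subseteq S$ is integral, and averaging
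over $G$ splits it. \qed

\medskip

For Noetherian rings, the Hochster-Roberts theorem \cite{HR} gives the
Cohen-Macaulay property for the invariants of any linearly reductive
group acting on a regular algebra over a field. The next example shows
that this fails for coherent regular rings. Thus neither the finiteness
in Corollary \ref{glaz} nor the condition on the fibers in Theorem
\ref{integral} can be deleted. The ring which occurs was shown not to be
Cohen-Macaulay by Kim and Walker \cite{KW}; we realize it as a ring of
invariants.

\begin{ex}\label{torus}
Let $k$ be an infinite field. There is a stably coherent regular
$k$-algebra $S$ with an action of $G=(k^\times)^2$ such that $S^G$ is a
module retract of $S$ and is not Cohen-Macaulay.
\end{ex}

{\it Proof:} Let $B=k[u,v,v/u,v/u^2,\dots]$ and $S=B[a,b,c]$, where
$u,v,a,b,c$ are indeterminates. The ring $B[1/u]$ is Noetherian and
$B/uB=k$. The monomials of $B$ are totally ordered by divisibility, and
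every nonzero element of $B$ is a monomial times an element outside $uB$.
So $B_{uB}$ is a valuation domain, and hence is stably coherent
\cite[Corollary 7.3.4]{G1}. The kernel of a matrix over
$B[t_1,\dots,t_n]$ therefore becomes finitely generated after tensoring
with either $B[1/u]$ or $B_{uB}$. Every prime survives in one of these
two localizations, so the kernel is finitely generated. Thus $S$ is
stably coherent. It is an ascending union of polynomial rings in five
variables over $k$, so it has weak dimension at most five and is regular.

Grade $S$ by $\mathbb Z^2$, with
$$\deg u=\deg a=(1,0),\quad\deg v=(0,1),\quad\deg b=\deg c=(0,-1).$$
This defines an action of $G$. Its ring of invariants is the degree zero
component of $S$, which is a module retract. Put $x=vb$, $y=vc$ and
$z=a/u$. The monomials of degree zero in $S$ are $1$ and the $x^iy^jz^l$
with $i,j,l\ge0$ and $i+j>0$. Hence
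$$S^G=k+(x,y)k[x,y,z].$$
By \cite[Section 3]{KW}, $x,y$ is a strong parameter sequence on this
ring. It is not regular, since $y(xz)=x(yz)$ and $xz\notin xS^G$. \qed

\medskip

In characteristic zero the failure is much more general. The following
construction was suggested by Hochster's well-known observation that the
$2\times2$ minors of a generic $2\times3$ matrix over $\mathbb Q$
generate a subring which is a module retract, so that their third local
cohomology module is nonzero.

\begin{ex}\label{exotic}
Every countable Krull domain $A$ containing $\mathbb Q$ is a module
retract of a coherent domain $S$ over which all finitely presented
modules have projective dimension at most two. If $A=\mathbb Q[x,y,z]$,
then $x,y,z$ is not weakly proregular on the coherent regular ring $S$.
\end{ex}

{\it Proof:} Let $\phi$ be a matrix over $A$. We first construct a
countable Krull domain $A'\supseteq A$ such that:
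\begin{enumerate}
\item $A$ is a module retract of $A'$;
\item $A'$ is an intersection of flat $A$-algebras inside a field;
\item the kernel of $\phi$ over $A'$ is free of finite rank.
\end{enumerate}

Let $L$ be the fraction field of $A$ and $M=\ker\phi$. Choose
$m_1,\dots,m_r\in M$ forming a basis of $L\otimes_AM$. Let $X$ be an
$r\times r$ matrix of indeterminates, and put
$$C=L[X,1/\det X],\qquad (e_1,\dots,e_r)=(m_1,\dots,m_r)X.$$
For each height one prime $\fp$ of $A$, the module $M_\fp$ is free over
the discrete valuation ring $A_\fp$. Choose $g_\fp\in\mathrm{GL}_r(L)$
such that $(m_1,\dots,m_r)g_\fp^{-1}$ is a basis of $M_\fp$. We take
$g_\fp=1$ whenever $\fp$ does not contain a fixed nonzero $r\times r$
minor of $(m_1,\dots,m_r)$; this excludes only finitely many $\fp$.
Define
$$C(\fp)=A_\fp[g_\fp X,1/\det(g_\fp X)],\qquad
A'=C\cap\bigcap_\fp C(\fp).$$
A uniformizer $\pi$ of $A_\fp$ is a prime element of the Noetherian
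domain $C(\fp)$, and $C(\fp)[1/\pi]=C$. So $C(\fp)=C\cap V_\fp$, where
$V_\fp$ is the discrete valuation ring $C(\fp)_{(\pi)}$. Since $g_\fp=1$
for almost all $\fp$, a nonzero element of $C$ is a unit in almost all
$V_\fp$. Hence $A'$ is a Krull domain, and it is clearly countable.

The rings $C$ and $C(\fp)$ are flat over $A$, which gives (2). Over each
of them, $e_1,\dots,e_r$ is a basis of the kernel of $\phi$. By
uniqueness of coordinates it is also a basis over their intersection,
which gives (3).

As $\mathrm{GL}_r$ is linearly reductive over $\mathbb Q$, there is a
Reynolds operator $\mathbb Q[X,1/\det X]\to\mathbb Q$ for its action on
itself by translation. Extending scalars gives an $L$-linear map
$\rho:C\to L$ with $\rho(1)=1$, invariant under $X\mapsto gX$ for all
$g\in\mathrm{GL}_r(L)$. Therefore
$$\rho(C(\fp))=\rho(A_\fp[X,1/\det X])=A_\fp$$
for every $\fp$, and so $\rho(A')\subseteq A$. This proves (1).

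Note also that if some matrix over $A$ already has a free kernel, then by
(2) a basis of that kernel remains a basis of the kernel over $A'$. All
the rings involved are countable. By a diagonal enumeration we can thus
iterate the construction to get a chain
$A=A_0\subseteq A_1\subseteq\cdots$ in which every matrix over every
$A_n$ is treated at some stage. Let $S=\bigcup_nA_n$. The composites of
the retractions $A_{n+1}\to A_n$ define a retraction $S\to A$. The kernel
of every matrix over $S$ is free of finite rank, and the first assertion
follows.

If $A=\mathbb Q[x,y,z]$, then $H^3_{x,y,z}(S)$ has the nonzero direct
summand $H^3_{x,y,z}(A)$. But $\Ext^3_S(S/(x,y,z)^sS,S)=0$ for all $s$.
By Proposition \ref{grade}(e), $x,y,z$ is not weakly proregular on $S$.
\qed

\medskip

The last argument applies equally to the localization of $S$ at a prime
in the support of $H^3_{x,y,z}(S)$. So Proposition \ref{wpr} is false for
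general quasi-local coherent regular rings. We do not know whether
Theorem \ref{integral} holds for every coherent regular ring $S$.

\end{document}
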